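\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,color,mathrsfs,mathtools,amssymb}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\TX}{{\rm T}^*\X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{{\rm lip}}
\newcommand{\step}[1]{{\color{blue}\textsc{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
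\newtheorem{example}[theorem]{Example}

\title{Realisation theorems for cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper we determine which separable Banach bundles are cotangent bundles of metric measure spaces, in the sense of Gigli's differential calculus. The fibers must have the Radon--Nikod\'ym property and vanish on atoms, and there is no other restriction. We first prove that a metric Sobolev space is separable exactly when its cotangent module has the Radon--Nikod\'ym property. We then realise every bundle satisfying the two conditions on a compact metric measure space, isometrically and without enlarging its base. A constant fiber can be realised on a compact \({\sf CD}(0,\infty)\) space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The first-order calculus developed by N.\ Gigli in \cite{Gigli} attaches to every metric measure space \((\X,\sfd,\mm)\) a normed module \(L^0(\TX)\), the \emph{cotangent module}, in which Sobolev functions have their differentials. S.\ Di Marino, D.\ Lu\v ci\'c and E.\ Pasqualetto proved in \cite{DLP} that countably-generated normed modules are spaces of sections of separable Banach bundles. As a consequence, a space whose Sobolev space is separable has a \emph{cotangent bundle} \(\TX\), and thus a Banach space \({\rm T}^*_x\X\) at almost every point.

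The construction gives no information on these Banach spaces, apart from their separability. They are finite-dimensional in the setting of Cheeger's theory \cite{Cheeger} and, more generally, when \(\X\) has finite Hausdorff dimension \cite{EBS}. For arbitrary spaces, one is led to ask:
\begin{equation}\label{eq:question}
\text{Which separable Banach bundles are cotangent bundles?}
\end{equation}
The purpose of this paper is to answer \eqref{eq:question} completely. Fix any Sobolev exponent \(p\in(1,\infty)\). Theorem \ref{thm:main} states the following.
\begin{quote}\itshape
A separable Banach bundle over a standard probability space is isometric, over an isomorphism of the bases, to the cotangent bundle of a metric measure space if and only if almost all of its fibers have the Radon--Nikod\'ym property and its fibers over atoms are trivial.
\end{quote}
The realising space can be taken compact and independent of \(p\). In particular, the separable spaces that occur as cotangent spaces are precisely those in which Lipschitz curves are differentiable almost everywhere. We now describe the two halves of the proof.

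\subsection*{Separability and the Radon--Nikod\'ym property}
In \S\ref{s:sep} we prove that \(W^{1,p}(\X)\) is separable if and only if \(L^p(\TX)\) has the Radon--Nikod\'ym property, and that in this case almost every fiber has it too (Theorem \ref{thm:sep}). It was known from \cite{ACM} that reflexivity of \(W^{1,p}(\X)\) is sufficient for separability, and that separability can fail. The main observation is that a \(1\)-form which is a pointwise convex combination of other \(1\)-forms can be pushed close to them by adding the differential of a small function. This is the lamination step of convex integration, and it works on every metric measure space. If the fibers contained non-dentable sets, it would contradict Baire's theorem.

\subsection*{Realisation of Banach bundles}
The converse is proved in \S\ref{s:real}. A bundle of constant dimension \(n\leq\infty\) is realised on the torus \(\T^n\). The difficulty is to show that the Sobolev functions on this torus produce no covectors other than the prescribed ones. The gradients of their conditional expectations form a martingale, but the norm in which it is bounded changes from point to point. Indeed, the fibers may be pairwise non-isomorphic, so the usual martingale convergence theorem does not apply. We proceed as follows:
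\begin{itemize}
\item We record the Radon--Nikod\'ym property of all the fibers in a countable, well-ordered family of measurable affine functions (Lemma \ref{lem:slicing}).
\item We identify the base with the torus in such a way that the \(j\)-th coefficient of each of these functions is almost determined by the first \(j-1\) coordinates (\S\ref{ss:space}).
\item Their linear parts are then close to triangular vector fields. Such fields have measure-preserving flows, along which Sobolev functions can be differentiated (\S\ref{ss:triangular}).
\item The resulting scalar martingales force the gradients to converge in the norm of almost every fiber (\S\ref{ss:convergence}).
\end{itemize}
The use of transfinite slicings is inspired by the work of Ghoussoub--Maurey \cite{GM} on the asymptotic norming property. The last step adapts a lemma of Neveu on suprema of submartingales \cite{Neveu}, in the spirit of \cite{vD}. The asymptotic norming property was brought into analysis on metric spaces by Cheeger--Kleiner \cite{CK}, for the study of a fixed target space.

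\subsection*{Examples and related results}
Infinite-dimensional cotangent spaces were described by Pasqualetto--Rajala \cite{PR} for weighted Banach spaces that are Asplund and have the Radon--Nikod\'ym property. In that setting the cotangent module has a predual module. In Appendix \ref{s:examples} we see that, in general, cotangent fibers need not even embed into a separable dual. We also show that every admissible constant fiber occurs on a compact \({\sf CD}(0,\infty)\) space. Fiberwise criteria for reflexivity and uniform convexity of abstract bundles can be found in \cite{LPV}. Our classification covers the class of spaces considered in \cite{DLP}; it does not describe the cotangent modules that fail to be countably-generated (Problem \ref{pb:nonsep}).

\section{Preliminaries}
This section gathers the known results on which we rely. All Banach spaces are real, and \(p\in(1,\infty)\).

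\subsection{Normed modules and Banach bundles}
We adopt the terminology of \cite{DLP}. Let \(\Y\) be a Polish space with a \(\sigma\)-finite Borel measure \(\mu\), and fix a universal separable Banach space \(\B\). A \emph{separable Banach bundle} is a weakly measurable correspondence \(\bE\) assigning to each \(y\in\Y\) a closed linear subspace of \(\B\). We write \(\Gamma(\bE)\) for the normed \(L^0(\mu)\)-module of its sections and \(\Gamma_p(\bE)\) for the Banach space of the \(p\)-integrable ones, with norm \(\|\cdot\|_p\).
\begin{itemize}
\item[\(\rm B1)\)] There is a sequence of sections whose values are dense in every fiber \cite[Proposition 4.4]{DLP}. After a modification on a null set, we may assume that they are Borel. Then \(\{(y,u):u\in\bE(y)\}\) is a Borel set.
\item[\(\rm B2)\)] Every countably-generated normed module is isomorphic to some \(\Gamma(\bE)\), and every morphism between such modules is induced by a morphism of bundles \cite[Theorems 4.13 and 4.15]{DLP}. By B1), a morphism preserving the pointwise norm is isometric on almost every fiber.
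\item[\(\rm B3)\)] \textsc{Jankov--von Neumann theorem} \cite{Kechris}. If \(Z\) is Polish and \(S\subseteq\Y\times Z\) is Borel, then the projection of \(S\) on \(\Y\) is \(\mu\)-measurable, and there is a Borel map \(s\) with \((y,s(y))\in S\) for almost every \(y\) in this projection.
\end{itemize}
If \(\mu(\Y)=1\), we call \((\Y,\mu)\) a \emph{standard probability space}. An \emph{isomorphism} of measure spaces is a Borel bijection between conull Borel sets that preserves null sets in both directions. The pullback of \(\bE\) under a map \(\tau\) is \(\tau^*\bE\coloneqq\bE\circ\tau\).

\subsection{Sobolev calculus}
A \emph{metric measure space} \((\X,\sfd,\mm)\) is a complete separable metric space with a boundedly finite Borel measure. The space \(W^{1,p}(\X)\) is defined by relaxing in \(L^p(\mm)\) the functional \(\int\lip(f)^p\,\d\mm\), where \(\lip(f)\) is the slope of a Lipschitz function. The minimal relaxed slope is denoted by \(|Df|\). We use these facts, for which we refer to \cite{AGS,ACM,Gigli,GP,AILP}.
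\begin{itemize}
\item[\(\rm W1)\)] For \(f\in W^{1,p}(\X)\) there are Lipschitz functions \(f_k\) such that \(f_k\to f\) and \(\lip(f_k)\to|Df|\) in \(L^p(\mm)\). If \(f\) is Lipschitz with bounded support, then \(|Df|\leq\lip(f)\).
\item[\(\rm W2)\)] The functional \(f\mapsto\||Df|\|_p\), set to \(+\infty\) outside \(W^{1,p}(\X)\), is lower semicontinuous on \(L^p(\mm)\).
\item[\(\rm W3)\)] The differential \(\d\colon W^{1,p}(\X)\to L^0(\TX)\) is linear and \(|\d f|=|Df|\). The finite sums \(\sum_j\chi_{A_j}\d h_j\), with \(A_j\) disjoint bounded Borel sets, are dense in \(L^p(\TX)\).
\item[\(\rm W4)\)] One has \(\d f=0\) a.e.\ on the preimage under \(f\) of any Lebesgue-null set. The chain rule holds for Lipschitz functions vanishing at \(0\), and the Leibniz rule holds for products with Lipschitz functions of bounded support.
\end{itemize}
The dependence of the cotangent module on \(p\) is omitted from the notation. When the module is countably-generated, the bundle given by B2) is the cotangent bundle \(\TX\).

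\subsection{The Radon--Nikod\'ym property}
We abbreviate this property as RNP. It passes to closed subspaces and finite products, it holds in reflexive spaces and separable duals, and it fails in \(c_0\) and \(L^1(0,1)\). For these facts and the first two below, see \cite{DU}.
\begin{itemize}
\item[\(\rm R1)\)] A Banach space fails the RNP if and only if there are \(\delta>0\) and a sequence \((u_n)_n\) in its unit ball such that each \(u_n\) belongs to the closed convex hull of \(\{u_k:\|u_k-u_n\|\geq\delta\}\).
\item[\(\rm R2)\)] A Banach space has the RNP if and only if every uniformly bounded martingale on \([0,1]\) with values in it, relative to finite \(\sigma\)-algebras, converges in \(L^1\). In this case every \(L^p\)-bounded martingale converges in \(L^p\).
\item[\(\rm R3)\)] If \(Z\) is separable and its dual has the RNP, then its dual is separable \cite{St75}.
\item[\(\rm R4)\)] \textsc{Stegall's variational principle} \cite{St78}. Let \(E\) have the RNP and let \(\phi\) be continuous and bounded on its closed unit ball \(B\). Then there is \(\ell\in E'\) with \(\|\ell\|\leq1\) such that \(\phi-\ell\) has a strong minimum on \(B\), meaning that every minimising sequence converges in norm.
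\end{itemize}

\section{Separability and the Radon--Nikod\'ym property}\label{s:sep}
Here \((\X,\sfd,\mm)\) is an arbitrary metric measure space. In \S\ref{ss:folding} we show how to perturb a \(1\)-form by the differential of a small function. In \S\ref{ss:criterion} we deduce the criterion for separability.

\subsection{Folding Sobolev functions}\label{ss:folding}
\begin{lemma}[Folding]\label{lem:folding}
Let \(\omega_1,\ldots,\omega_r\in L^p(\TX)\), let \(\lambda_1,\ldots,\lambda_r\geq0\) be Borel functions with sum \(1\), and let \(\eps>0\). Then there are \(g\in W^{1,p}(\X)\) and a Borel partition \(C_1,\ldots,C_r\) of \(\X\) such that
\[
\|g\|_p<\eps,\qquad\Big\|\sum_i\lambda_i\omega_i+\d g-\sum_i\chi_{C_i}\omega_i\Big\|_p<\eps.
\]
\end{lemma}
\begin{proof}
\step{Step 1.} We claim that, given \(\theta\in L^p(\TX)\) and a Borel function \(\lambda\colon\X\to[0,1]\), one can make
\begin{equation}\label{eq:fold}
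\|g\|_p+\big\|\d g-(\chi_C-\lambda)\theta\big\|_p
\end{equation}
arbitrarily small by a suitable choice of \(g\in W^{1,p}(\X)\) and of a Borel set \(C\). Since \(|\chi_C-\lambda|\leq1\), we are free to approximate \(\theta\) in \(L^p(\TX)\) and \(\lambda\) uniformly. By W3), we may thus assume that \(\theta=\sum_j\chi_{A_j}\d h_j\) and that \(\lambda\) equals a constant \(t_j\) on \(A_j\).

Choose Lipschitz functions \(\eta_j\colon\X\to[0,1]\) of bounded support for which \(\sum_j\|(\eta_j-\chi_{A_j})\d h_j\|_p\) is as small as we wish. Let \(\psi_j\) be the \(1\)-periodic Lipschitz function with \(\psi_j(0)=0\) and \(\psi_j'=\chi_{[0,t_j)}-t_j\) on \([0,1)\). For \(k\in\N\), put
\[
g\coloneqq\frac1k\sum_j\eta_j\,\psi_j(kh_j),\qquad C\coloneqq\bigcup_jA_j\cap\big\{kh_j\in[0,t_j)+\mathbb Z\big\}.
\]
By W4),
\[
\d g-(\chi_C-\lambda)\theta=\sum_j\psi_j'(kh_j)(\eta_j-\chi_{A_j})\,\d h_j+\frac1k\sum_j\psi_j(kh_j)\,\d\eta_j.
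\]
As \(|\psi_j|,|\psi_j'|\leq1\), the claim follows by taking \(k\) large.

\step{Step 2.} We argue by induction on \(r\), the case \(r=1\) being trivial. Write \(\lambda_i=(1-\lambda_r)\lambda_i'\) for \(i<r\), where the \(\lambda_i'\geq0\) are Borel with sum \(1\). Apply Step 1 to \(\lambda\coloneqq\lambda_r\) and \(\theta\coloneqq\omega_r-\sum_{i<r}\lambda_i'\omega_i\). We have
\[
\sum_{i\leq r}\lambda_i\omega_i+(\chi_C-\lambda_r)\theta=\sum_{i<r}\lambda_i'\big(\chi_C\,\omega_r+\chi_{\X\setminus C}\,\omega_i\big).
\]
Apply the inductive hypothesis to the right-hand side and add the two functions obtained.
\end{proof}

\subsection{The criterion}\label{ss:criterion}
\begin{theorem}[Separability criterion]\label{thm:sep}
The following conditions are equivalent:
\begin{itemize}
\item[\(\rm i)\)] \(W^{1,p}(\X)\) is separable.
\item[\(\rm ii)\)] \(L^0(\TX)\) is countably-generated and \({\rm T}^*_x\X\) has the RNP for \(\mm\)-a.e.\ \(x\).
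\item[\(\rm iii)\)] The Banach space \(L^p(\TX)\) has the RNP.
\end{itemize}
\end{theorem}
\begin{proof}
{\color{blue}i) \(\Rightarrow\) ii).} The differentials of a dense sequence generate the module. Suppose that the set of points whose fiber fails the RNP is not negligible.

\step{Step 1.} For fixed \(\delta\), the condition in R1) is a Borel condition on \((u_n)_n\in\B^\N\). By B1) and B3), we find \(\delta>0\), a Borel set \(A\) with \(0<\mm(A)<\infty\), and Borel sections \(u_n\) vanishing outside \(A\) such that \((u_n(x))_n\) satisfies R1) for every \(x\in A\). Subtracting \(u_1\) from all of them, we may assume that \(u_1=0\) and \(|u_n|\leq2\). Let \(\mathcal D\) be the set of the forms \(\sum_n\chi_{B_n}u_n\), where \((B_n)_n\) ranges over the Borel partitions of \(\X\). It is bounded in \(L^p(\TX)\) and contains \(0\).

\step{Step 2.} Put \(\kappa\coloneqq\delta\,\mm(A)^{1/p}/2\). We claim that for every \(\omega\in\mathcal D\) and \(\eps>0\) there are \(\omega'\in\mathcal D\) and \(g\in W^{1,p}(\X)\) with
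\begin{equation}\label{eq:jump}
\|g\|_p<\eps,\qquad\|\omega+\d g-\omega'\|_p<\eps,\qquad\|\omega'-\omega\|_p\geq\kappa.
\end{equation}
Fix \(\eta>0\) and enumerate the finitely supported rational probability vectors. For \(x\in A\), let \(\lambda(x)\) be the first one such that
\[
\Big\|\omega(x)-\sum_i\lambda_i(x)u_i(x)\Big\|\leq\eta,\qquad\|u_i(x)-\omega(x)\|\geq\delta\ \text{ whenever }\lambda_i(x)>0.
\]
There are \(r\in\N\) and a Borel set \(A'\subseteq A\) with \(\mm(A')\geq2^{-p}\mm(A)\) on which \(\lambda\) is supported in \(\{1,\ldots,r\}\). For \(i\leq r\) and \(x\in A'\), set \(\omega_i(x)\coloneqq u_i(x)\) if \(\lambda_i(x)>0\), and otherwise \(\omega_i(x)\coloneqq u_k(x)\) for the least \(k\) with \(\lambda_k(x)>0\). Outside \(A'\), set \(\omega_i\coloneqq\omega\) and \(\lambda_i\coloneqq1/r\). Then \(\omega_i\in\mathcal D\), \(|\omega_i-\omega|\geq\delta\) on \(A'\), and \(\|\omega-\sum_i\lambda_i\omega_i\|_p\leq\eta\,\mm(A)^{1/p}\). For small \(\eta\), Lemma \ref{lem:folding} gives \eqref{eq:jump} with \(\omega'\coloneqq\sum_i\chi_{C_i}\omega_i\).

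\step{Step 3.} Consider the non-empty set
\[
\mathcal C_0\coloneqq\big\{f\in W^{1,p}(\X)\;:\;\|f\|_p<1,\ \|\d f-\omega\|_p<1\text{ for some }\omega\in\mathcal D\big\}.
\]
By W2), its closure \(\mathcal C\) in \(L^p(\mm)\) is contained in \(W^{1,p}(\X)\). Let \((f_i)_i\) be dense in \(W^{1,p}(\X)\). The sets \(\{f\in\mathcal C:\|\d f-\d f_i\|_p\leq\kappa/3\}\) cover \(\mathcal C\), and they are closed in \(L^p(\mm)\), again by W2). By Baire's theorem, one of them contains a neighbourhood in \(\mathcal C\) of some \(f\in\mathcal C_0\).

Choose \(\omega\in\mathcal D\) with \(\|\d f-\omega\|_p<1\) and take \(g\) from \eqref{eq:jump}. If \(\eps\) is small, then \(f+g\) belongs to \(\mathcal C_0\) and to that neighbourhood. Hence \(\|\d g\|_p\leq2\kappa/3\), whereas \eqref{eq:jump} gives \(\|\d g\|_p\geq\kappa-\eps\). This is a contradiction.

{\color{blue}ii) \(\Rightarrow\) iii).} We argue as for Lebesgue--Bochner spaces \cite{TU}. Let \((F_k)_k\) be a uniformly bounded martingale on \([0,1]\), relative to finite \(\sigma\)-algebras, with values in \(\Gamma_p(\TX)\). For a.e.\ \(x\), evaluation at \(x\) gives a martingale \((F_k^x)_k\) with values in \({\rm T}^*_x\X\). Its \(L^p\)-norms increase with \(k\), so
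\[
\int\sup_k\|F_k^x\|_{L^p}^p\,\d\mm(x)=\sup_k\|F_k\|_{L^p}^p<\infty.
\]
By R2), \((F^x_k)_k\) converges in \(L^p\) for a.e.\ \(x\). By dominated convergence, \((F_k)_k\) is Cauchy in \(L^p\), and R2) gives iii).

{\color{blue}iii) \(\Rightarrow\) i).} The space \(W\coloneqq W^{1,p}(\X)\) embeds into \(L^p(\mm)\times L^p(\TX)\), so it has the RNP. Let \(Z\) be the closure in \(W'\) of the functionals given by \(L^{p/(p-1)}(\mm)\); it is separable. By W2), the unit ball of \(W\) is weakly compact in \(L^p(\mm)\). The Hahn--Banach separation theorem then shows that the natural injection \(W\to Z'\) maps the unit ball onto the unit ball. Thus \(W\cong Z'\), which is separable by R3).
\end{proof}

\section{Realisation of Banach bundles}\label{s:real}
In this section we construct a space with prescribed cotangent bundle. Up to the end of \S\ref{ss:convergence}, \((\Y,\mu)\) is an atomless standard probability space and \(\bE\) is a separable Banach bundle whose fibers all have the same dimension \(n\in\{1,2,\ldots,\infty\}\). Null subsets of \(\Y\) will be discarded without mention. The general case is treated in \S\ref{ss:main}.

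\subsection{Coordinates and slicings}\label{ss:slicing}
Let \(I\coloneqq\{1,\ldots,n\}\), or \(I\coloneqq\N\) if \(n=\infty\). We denote by \(\V\) the space of finitely supported vectors in \(\R^I\), by \(\V_k\) the subspace of those supported in \(\{j\leq k\}\), and by \(u^1,u^2,\ldots\) the vectors of \(\V\) with rational entries.

Every separable Banach space of dimension \(n\) contains unit vectors \((e_j)_{j\in I}\) with dense span such that \(|u_j|\leq2\|\sum_iu_ie_i\|\) for all \(u\in\V\) and \(j\in I\). This follows from Auerbach's lemma if \(n<\infty\) and from \cite{Pel} if \(n=\infty\). These conditions are Borel, so B1) and B3) allow us to choose \(e_j(y)\in\bE(y)\) in a Borel way. Define
\[
N_y(u)\coloneqq\Big\|\sum_j2^ju_je_j(y)\Big\|\quad\text{for }u\in\V,\qquad|v|_y\coloneqq\sup_{N_y(u)\leq1}v\cdot u\quad\text{for }v\in\R^I.
\]
We identify \(\bE(y)\) with the completion of \((\V,N_y)\), and its dual with \(\{v:|v|_y<\infty\}\). Observe that
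\begin{equation}\label{eq:norms}
2^{j-1}|u_j|\leq N_y(u)\leq\sum_i2^i|u_i|,\qquad2^{-j}|v_j|\leq|v|_y\leq\sum_i2^{1-i}|v_i|.
\end{equation}
An \emph{affine field} is a function \(a(y,u)=c(y)+\ell(y)\cdot u\), where \(c\) and \(\ell\) are Borel, \(|c|\leq2\), and \(|\ell(y)|_y\leq1\). We write \(B_y\) for the closed unit ball of \(\bE(y)\).

\begin{lemma}[Measurable slicing]\label{lem:slicing}
Suppose that almost every fiber has the RNP, and let \(\delta>0\). Then there are a countable ordinal \(\gamma\) and affine fields \((a_\alpha)_{\alpha<\gamma}\), with \(a_0=0\), such that the functions \(\phi_\alpha\coloneqq\sup_{\beta<\alpha}a_\beta\) have the following properties for almost every \(y\):
\begin{itemize}
\item[\(\rm i)\)] For \(0<\alpha<\gamma\), the set \(S_\alpha(y)\coloneqq\{u\in B_y:a_\alpha(y,u)>\phi_\alpha(y,u)\}\) is empty or has diameter at most \(\delta\).
\item[\(\rm ii)\)] \(\phi_\gamma(y,\cdot)\geq1\) on \(B_y\).
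\end{itemize}
\end{lemma}
\begin{proof}
We use transfinite recursion. Let \(\alpha\geq1\) be countable and suppose that \(a_\beta\) is defined for \(\beta<\alpha\). Then \(\phi_\alpha(y,\cdot)\) is \(1\)-Lipschitz and takes values in \([0,3]\) on \(B_y\). Let \(\Y_\alpha\) be the Borel set where \(\inf_{B_y}\phi_\alpha(y,\cdot)<1\). If \(\mu(\Y_\alpha)=0\), we stop and put \(\gamma\coloneqq\alpha\).

Otherwise, let \(y\in\Y_\alpha\). By R4), there is \(\ell\) with \(|\ell|_y\leq1\) such that \(\phi_\alpha(y,\cdot)-\ell\) has a strong minimum on \(B_y\). Its value lies in \([-1,2)\). If \(c\) is slightly larger than this value, the set \(\{u\in B_y:c+\ell\cdot u>\phi_\alpha(y,u)\}\) is non-empty and has diameter at most \(\delta\). This set is relatively open in \(B_y\), so both properties can be tested on the vectors \(u^q\) with \(N_y(u^q)<1\). They are therefore Borel conditions on \((y,c,\ell)\). We use B3) to define \(a_\alpha\) on \(\Y_\alpha\), and we set \(a_\alpha\coloneqq0\) elsewhere.

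The real number
\[
\sum_q2^{-q}\int_{\{y\,:\,N_y(u^q)<1\}}\phi_\alpha(y,u^q)\,\d\mu(y)
\]
is non-decreasing in \(\alpha\), and it increases strictly at each step that is performed. Since \(\omega_1\) admits no strictly increasing map into \(\R\), the recursion stops at a countable ordinal.
\end{proof}

\subsection{Construction of the space}\label{ss:space}
Fix a sequence of affine fields \(a^i=c^i+\ell^i\), \(i\in\N\), as follows. For each \(q\), it contains a field with \(c^i=0\) and \(\ell^i(y)\cdot u^q=N_y(u^q)\) for all \(y\); this exists by the Hahn--Banach theorem and B3). If almost every fiber has the RNP, the sequence also contains all the fields given by Lemma \ref{lem:slicing} for \(\delta=1,\frac12,\frac13,\ldots\). In that case, each of the countably many functions \(\phi_\alpha\), \(0<\alpha\leq\gamma\), has the form \(\sup_{i\in J}a^i\), and we list the corresponding index sets as \(J_1,J_2,\ldots\).

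Put \(\eps_k\coloneqq2^{-k-3}\). We choose integers \(i_1<i_2<\cdots\) satisfying two requirements. The first is that
\begin{equation}\label{eq:norming}
\max_{i\leq i_k}\ell^i(y)\cdot u\geq(1-\eps_k)N_y(u)\qquad\text{for all }y\in\Y\text{ and }u\in\V_k.
\end{equation}
This is possible because the norms \(N_y\) are uniformly equivalent on \(\V_k\) by \eqref{eq:norms}, so it suffices to norm a fixed finite set of rational vectors. The second requirement is that, for \(y\) outside a set of measure at most \(2^{-k}\),
\begin{equation}\label{eq:finite}
\sup_{i\in J_r}a^i(y,u)\leq\max_{i\in J_r,\ i\leq i_k}a^i(y,u)+\eps_k\qquad\text{for all }r\leq k\text{ and }u\in B_y\cap\V_k.
\end{equation}
This is possible by Dini's theorem on the compact sets \(B_y\cap\V_k\).

Next, choose finite Borel partitions \(\mathcal A_k\) of \(\Y\), each refining the previous one and jointly separating points, such that the bounded functions
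\begin{equation}\label{eq:data}
c^i,\quad\ell^i_j,\quad y\mapsto N_y(u^q)\qquad(i\leq i_k,\ j\leq k+1,\ q\leq k)
\end{equation}
oscillate by at most \(\eps_k\) on each member of \(\mathcal A_k\). It will be essential that the index \(j=k+1\) is included.

Let \(\T\coloneqq\R/\mathbb Z\) and \(\X\coloneqq\T^I\), with Haar probability measure \(\mm\). A \emph{box of order \(k\)} is a product of half-open arcs in the coordinates \(j\leq k\) and of full circles in the others. We denote by \(\E_k\) the conditional expectation given the coordinates \(j\leq k\).

\begin{lemma}[Identification of the base]\label{lem:boxes}
There are finite partitions \(\mathcal Q_k\) of \(\X\) into boxes of order \(k\), each refining the previous one, a conull Borel set \(\X_0\subseteq\X\), and a measure-preserving isomorphism \(\tau\colon\X_0\to\Y\) with these properties. Each point of \(\X_0\) is interior to the boxes containing it, and for every \(Q\in\mathcal Q_k\) the set \(\tau(Q\cap\X_0)\) lies in a member of \(\mathcal A_k\).
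\end{lemma}
\begin{proof}
We build \(\mathcal Q_k\) together with a partition \((\Y_Q)_{Q\in\mathcal Q_k}\) of \(\Y\), modulo null sets, such that \(\mu(\Y_Q)=\mm(Q)\). We start from \(\mathcal Q_0\coloneqq\{\X\}\). Given \(Q\in\mathcal Q_k\), cut it into boxes of order \(k+1\) whose arcs have length at most \(2^{-k-1}\). As \(\mu\) is atomless, \(\Y_Q\) can be split into sets with the same measures as these boxes. Intersect each of these sets with the members of \(\mathcal A_{k+1}\) and discard the null intersections. Then cut the corresponding box along the first coordinate in the same proportions.

Both sequences of partitions generate the Borel \(\sigma\)-algebras modulo null sets. Hence \(Q\mapsto\Y_Q\) extends to an isomorphism of measure algebras. Since the spaces are standard, it is induced by a point isomorphism \(\tau\). We obtain \(\X_0\) by removing countably many null sets.
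\end{proof}

From now on we view all the objects of \S\ref{ss:slicing} as defined on \(\X_0\), writing \(N_x\) for \(N_{\tau(x)}\), and so on. A \emph{cylindrical function} is a smooth function of finitely many coordinates. Its gradient \(\nabla g=(\partial_jg)_j\) takes values in \(\V\), so it is a section of \(\tau^*\bE\). In analogy with the intrinsic distance of a Dirichlet form, we define
\begin{equation}\label{eq:distance}
\sfd(x,z)\coloneqq\sup\big\{g(x)-g(z)\;:\;g\text{ cylindrical, }N(\nabla g)\leq1\text{ on }\X_0\big\}.
\end{equation}

\begin{proposition}\label{prop:upper}
The function \(\sfd\) is a distance inducing the product topology. Every cylindrical function \(g\) is \(\sfd\)-Lipschitz, and \(\lip(g)\leq N(\nabla g)\) on \(\X_0\).
\end{proposition}
\begin{proof}
By \eqref{eq:norms}, each cylindrical function has a positive multiple that is admissible in \eqref{eq:distance}. So these functions are Lipschitz and \(\sfd\) separates points. Since \(\X_0\) is dense, \eqref{eq:norms} also shows that admissible functions satisfy \(|\partial_jg|\leq2^{1-j}\) everywhere. Thus \(\sfd(x,z)\leq\sum_j2^{1-j}\sfd_\T(x_j,z_j)\), and the two topologies agree by compactness.

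By \eqref{eq:data} and Lemma \ref{lem:boxes}, each \(x\mapsto N_x(u^q)\) is continuous on \(\X_0\). In view of \eqref{eq:norms}, so is \(x\mapsto N_x(\nabla g(x))\). Fix \(x\in\X_0\) and \(\Lambda>N_x(\nabla g(x))\). Choose a cylindrical function \(0\leq\eta\leq1\) that equals \(1\) near \(x\) and such that \(N(\nabla g)\leq\Lambda\) on \(\X_0\cap\{\eta>0\}\). For \(t>0\), the function
\[
g_t\coloneqq t\,\eta\,\sin\big((g-g(x))/t\big)
\]
satisfies \(N(\nabla g_t)\leq\Lambda+Ct\) on \(\X_0\), with \(C\) independent of \(t\). Hence \(\lip(g)(x)=\lip(g_t)(x)\leq\Lambda+Ct\). Let \(t\to0\) and \(\Lambda\to N_x(\nabla g(x))\).
\end{proof}

\subsection{Derivatives along triangular fields}\label{ss:triangular}
For the opposite inequality we need sufficiently many curves.

\begin{definition}[Triangular field]
A \emph{triangular field} is a family \(v=(v_j)_{j\in I}\) of bounded Borel functions on \(\X\) such that \(v_j\) depends only on \(x_1,\ldots,x_{j-1}\) and the function \(|v|\colon x\mapsto|v(x)|_x\) is bounded on \(\X_0\).
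\end{definition}

\begin{lemma}\label{lem:derivative}
Let \(f\in W^{1,p}(\X)\). Then \(f_k\coloneqq\E_kf\) belongs to the classical Sobolev space \(W^{1,p}\) of the finite-dimensional torus on which it is defined. Put \(M_k\coloneqq\nabla f_k\), a map with values in \(\V_k\). For every triangular field \(v\) there is \(\partial_vf\in L^p(\mm)\) such that
\begin{equation}\label{eq:derivative}
|\partial_vf|\leq|v||Df|,\qquad\E_k(\partial_vf)=v\cdot M_k\quad\text{for every }k\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Define a Borel flow by recursion on \(j\):
\[
\Phi_t(x)_j\coloneqq x_j+\int_0^tv_j(\Phi_s(x))\,\d s.
\]
The increment of the \(j\)-th coordinate depends only on the preceding ones. Thus each \(\Phi_t\) preserves \(\mm\), by Fubini's theorem. In particular, for a.e.\ \(x\) we have \(\Phi_s(x)\in\X_0\) for a.e.\ \(s\). For such \(x\), the definition \eqref{eq:distance} gives \(\sfd(\Phi_t(x),\Phi_s(x))\leq\int_s^t|v|(\Phi_r(x))\,\d r\) whenever \(s\leq t\). Consequently, every Lipschitz function \(h\) satisfies
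\[
|h\circ\Phi_t-h|\leq\int_0^t\big(|v|\,\lip(h)\big)\circ\Phi_r\,\d r\qquad\mm\text{-a.e.}
\]
Let \(\varphi\) be cylindrical. The invariance of \(\mm\) yields
\[
\int h\,(\varphi\circ\Phi_t-\varphi)\,\d\mm=-\int(h\circ\Phi_t-h)\,\varphi\circ\Phi_t\,\d\mm.
\]
Along the flow, \(h\) and \(\varphi\) change by \(O(t)\) uniformly. Using invariance again, the left-hand side equals \(t\int h\,v\cdot\nabla\varphi\,\d\mm+O(t^2)\), and the modulus of the right-hand side is at most \(t\int|\varphi||v|\,\lip(h)\,\d\mm+O(t^2)\). Divide by \(t\), let \(t\to0\), and then approximate \(f\) as in W1). We obtain
\[
\Big|\int f\,v\cdot\nabla\varphi\,\d\mm\Big|\leq\int|\varphi||v||Df|\,\d\mm.
\]
By duality in \(L^1(|v||Df|\mm)\), there is a function \(\partial_vf\) with \(|\partial_vf|\leq|v||Df|\) such that
\begin{equation}\label{eq:ibp}
\int f\,v\cdot\nabla\varphi\,\d\mm=-\int\varphi\,\partial_vf\,\d\mm\qquad\text{for every cylindrical }\varphi.
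\end{equation}

Now let \(\varphi\) depend only on the first \(k\) coordinates. Then so does \(v\cdot\nabla\varphi\), and we may replace \(f\) by \(f_k\) on the left-hand side of \eqref{eq:ibp}. The constant coordinate fields are triangular by \eqref{eq:norms}, and they show that \(f_k\) is a classical Sobolev function. For general \(v\), the coefficient \(v_j\) does not depend on \(x_j\). Integration by parts therefore turns the left-hand side of \eqref{eq:ibp} into \(-\int\varphi\,v\cdot M_k\,\d\mm\). This proves \eqref{eq:derivative}.
\end{proof}

\subsection{Convergence of the gradients}\label{ss:convergence}
We keep \(f\) and \(M_k\) as in Lemma \ref{lem:derivative}, and we abbreviate \(a^i(x,M_k(x))\) to \(a^i(M_k)\).

\begin{proposition}\label{prop:scalar}
The following statements hold almost everywhere.
\begin{itemize}
\item[\(\rm i)\)] \((1-3\eps_k)N(M_k)\leq(1+2\eps_k)\E_k|Df|\). In particular, \(M^*\coloneqq\sup_kN(M_k)\) belongs to \(L^p(\mm)\).
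\item[\(\rm ii)\)] For every \(i\), the limit \(L^i\coloneqq\lim_ka^i(M_k)\) exists. If \(i\leq i_k\), then
\[
\big|a^i(M_k)-\E_kL^i\big|\leq\eps_k\big(1+2M^*+2\E_kM^*\big).
\]
\end{itemize}
\end{proposition}
\begin{proof}
In every box \(Q\) of every partition, choose a point \(z_Q\in Q\cap\X_0\). Fix \(k\geq1\), \(i\leq i_k\), and \(Q\in\mathcal Q_k\). Define a field \(v\) on \(\X\) by
\[
v_j(x)\coloneqq\begin{cases}\ell^i_j(z_Q)&\text{if }j\leq k,\\ \ell^i_j(z_{Q'})&\text{if }j>k\text{ and }x\in Q'\in\mathcal Q_{j-1}.\end{cases}
\]
Then \(v_j\) depends only on \(x_1,\ldots,x_{j-1}\). By \eqref{eq:data}, the bound \(|v_j-\ell^i_j|\leq\eps_k\) holds on \(\X_0\) for \(j>k\), and on \(Q\cap\X_0\) for all \(j\). Hence \eqref{eq:norms} shows that \(|v|\leq4k+2\) on \(\X_0\), so that \(v\) is triangular. It also shows that \(|v-\ell^i|\leq2\eps_k\) on \(Q\cap\X_0\). Lemma \ref{lem:derivative} now gives, a.e.\ on \(Q\) and for every \(m\geq k\),
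\begin{equation}\label{eq:key}
|\partial_vf|\leq(1+2\eps_k)|Df|,\qquad\big|\ell^i\cdot M_m-\E_m(\partial_vf)\big|\leq2\eps_kN(M_m).
\end{equation}

{\color{blue}i)} As \(Q\) is determined by the first \(k\) coordinates, \eqref{eq:key} with \(m=k\) gives
\[
\ell^i\cdot M_k\leq(1+2\eps_k)\E_k|Df|+2\eps_kN(M_k).
\]
Take the maximum over \(i\leq i_k\) and use \eqref{eq:norming}. The integrability of \(M^*\) follows from Doob's maximal inequality.

{\color{blue}ii)} We have \(\E_m(\partial_vf)\to\partial_vf\) a.e. Thus, on \(Q\), every limit point of \((\ell^i\cdot M_m)_m\) lies within \(2\eps_kM^*\) of \(\partial_vf\). Since \(k\) can be taken arbitrarily large, \(L^i\) exists. Moreover, \(|L^i-c^i-\partial_vf|\leq2\eps_kM^*\) on \(Q\). Apply \(\E_k\) to this inequality. The result follows from \eqref{eq:key} with \(m=k\) and from \(|c^i-\E_kc^i|\leq\eps_k\).
\end{proof}

The next result is the only place where the slicings are used.

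\begin{proposition}[Convergence in varying fibers]\label{prop:convergence}
Suppose that almost every fiber has the RNP. Then \((M_k)_k\) converges in \(\Gamma_p(\tau^*\bE)\).
\end{proposition}
\begin{proof}
Since \(M^*\in L^p(\mm)\), it suffices to prove that \((M_k(x))_k\) is \(N_x\)-Cauchy for a.e.\ \(x\). By applying the argument to \(f/R\) for all \(R\in\N\), we may restrict our attention to the set \(\{M^*\leq1\}\).

\step{Step 1.} Fix \(J=J_r\) and put \(L_J\coloneqq\sup_{i\in J}L^i\). This function is integrable, as \(|L_J|\leq2+M^*\). By the Borel--Cantelli lemma, at almost every point \eqref{eq:finite} holds for all large \(k\). At almost every point of \(\{M^*\leq1\}\), Proposition \ref{prop:scalar} therefore gives
\[
\sup_{i\in J}a^i(M_k)\leq\max_{i\in J,\ i\leq i_k}a^i(M_k)+\eps_k\leq\E_kL_J+2\eps_k\big(1+M^*+\E_kM^*\big)
\]
for all large \(k\). Since \(\E_kL_J\to L_J\) and \(\E_kM^*\to M^*\) a.e., we get
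\begin{equation}\label{eq:neveu}
\limsup_{k\to\infty}\,\sup_{i\in J}a^i(M_k)\leq\sup_{i\in J}L^i\qquad\text{a.e.\ on }\{M^*\leq1\}.
\end{equation}

\step{Step 2.} Fix \(\delta\in\{1,\frac12,\frac13,\ldots\}\) and consider the corresponding fields \((a_\alpha)_{\alpha<\gamma}\). Write \(L_\alpha\coloneqq\lim_ka_\alpha(M_k)\). We work at a point \(x\) where \(M^*\leq1\) and where the conclusions of Lemma \ref{lem:slicing}, as well as all the inequalities \eqref{eq:neveu}, are valid.

By Lemma \ref{lem:slicing} ii) and \eqref{eq:neveu}, we have \(\sup_{\alpha<\gamma}L_\alpha\geq1\). Let \(\alpha\) be the least ordinal with \(L_\alpha>0\). It is non-zero, because \(a_0=0\). Using \eqref{eq:neveu} once more,
\[
\limsup_{k\to\infty}\phi_\alpha(M_k)\leq\sup_{\beta<\alpha}L_\beta\leq0<L_\alpha=\lim_{k\to\infty}a_\alpha(M_k).
\]
Thus \(M_k(x)\) eventually belongs to \(S_\alpha(x)\), whose diameter is at most \(\delta\). As \(\delta\) is arbitrarily small, the sequence is Cauchy.
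\end{proof}

\begin{theorem}[Realisation on tori]\label{thm:torus}
For every \(p\in(1,\infty)\), there is a morphism \(\iota\colon\Gamma(\tau^*\bE)\to L^0(\TX)\) that preserves the pointwise norm and satisfies \(\iota(\nabla g)=\d g\) for all cylindrical \(g\). If almost every fiber of \(\bE\) has the RNP, then cylindrical functions are dense in \(W^{1,p}(\X)\) and \(\iota\) is an isomorphism.
\end{theorem}
\begin{proof}
Let \(g\) be cylindrical. Proposition \ref{prop:upper} and W1) give \(|Dg|\leq N(\nabla g)\). For \(f=g\) we have \(M_k=\nabla g\) when \(k\) is large, so Proposition \ref{prop:scalar} i) gives the opposite inequality. Hence, for finite Borel partitions \((A_i)_i\), the rule
\[
\sum_i\chi_{A_i}\nabla g_i\longmapsto\sum_i\chi_{A_i}\d g_i
\]
is well defined, linear, and norm-preserving. The gradients of the functions \(\sin(2\pi x_j)\) generate \(\Gamma(\tau^*\bE)\), so this rule extends by continuity to the required morphism.

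Now assume the RNP and let \(f\in W^{1,p}(\X)\). By mollifying \(f_k\) and using \eqref{eq:norms}, we find cylindrical functions \(g_k\) with \(\|g_k-f_k\|_p+\|N(\nabla g_k-M_k)\|_p\leq1/k\). Then \(g_k\to f\) in \(L^p(\mm)\). Moreover, \(|D(g_k-g_m)|=N(\nabla g_k-\nabla g_m)\), so \((g_k)_k\) is Cauchy in \(W^{1,p}(\X)\) by Proposition \ref{prop:convergence}. This proves the density. The image of \(\iota\) is then a closed submodule containing all differentials, whence \(\iota\) is surjective.
\end{proof}

\subsection{Realisation theorem}\label{ss:main}
We can now answer \eqref{eq:question}.

\begin{theorem}[Characterisation of cotangent bundles]\label{thm:main}
Let \(\bE\) be a separable Banach bundle over a standard probability space \((\Y,\mu)\), and let \(p\in(1,\infty)\). The following conditions are equivalent:
\begin{itemize}
\item[\(\rm i)\)] There are a metric measure space \((\X,\sfd,\mm)\) and an isomorphism \(\tau\colon(\X,\mm)\to(\Y,\mu)\) such that \(L^0(\TX)\cong\Gamma(\tau^*\bE)\) as normed \(L^0(\mm)\)-modules.
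\item[\(\rm ii)\)] \(\bE(y)\) has the RNP for \(\mu\)-a.e.\ \(y\), and \(\bE(y)=\{0\}\) whenever \(\mu(\{y\})>0\).
\end{itemize}
If they hold, one can choose \(\X\) compact and \(\tau\) measure-preserving, both independent of \(p\), in such a way that Lipschitz functions are dense in \(W^{1,p}(\X)\).
\end{theorem}
\begin{proof}
{\color{blue}i) \(\Rightarrow\) ii).} By B1), the space \(L^p(\TX)\) is separable, and hence so is \(W^{1,p}(\X)\). Theorem \ref{thm:sep} and B2) give the RNP of the fibers. All differentials vanish on atoms by W4), so the fibers over atoms are trivial.

{\color{blue}ii) \(\Rightarrow\) i).} Partition \(\Y\) into the Borel sets on which the dimension of the fiber is constant, and discard the null ones. Where the dimension is positive, \(\mu\) is atomless and Theorem \ref{thm:torus} applies after normalising the measure. The set where the dimension is zero admits a Borel injection into a Cantor set, which we endow with an ultrametric and with the image measure. There the locally constant functions are Lipschitz, have zero slope, and are dense in \(L^p\). Thus the cotangent module of this piece is trivial.

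We have obtained countably many compact spaces \(\X_1,\X_2,\ldots\), to which we give back their original masses. Scaling a distance multiplies all slopes by a constant and does not change the isomorphism class of the cotangent module. So we may assume that \({\rm diam}(\X_k)\leq2^{-k}\). Let \(\X\) be the disjoint union of these spaces and of a point \(o\) of measure zero. For \(x\in\X_k\) and \(z\in\X_m\) with \(k\neq m\), put
\[
\sfd(x,o)\coloneqq2^{-k},\qquad\sfd(x,z)\coloneqq2^{-k}+2^{-m}.
\]
This space is compact. Each piece is open, and a Lipschitz function on a piece remains Lipschitz when extended by zero. It follows from the definition by relaxation that \(W^{1,p}(\X)\) is the \(\ell_p\)-sum of the spaces \(W^{1,p}(\X_k)\), with \(|Df|\) computed on each piece separately. The isomorphisms on the pieces therefore glue to the required one, and Lipschitz functions are dense. No choice in the construction depended on \(p\).
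\end{proof}

\begin{problem}\label{pb:nonsep}
Which normed modules that are not countably-generated are cotangent modules? By Theorem \ref{thm:sep}, their \(p\)-integrable parts must fail the RNP.
\end{problem}

\appendix
\section{Flat tori and further examples}\label{s:examples}
We end with some consequences for individual Banach spaces. The first one shows that a lower Ricci bound of infinite dimension, in the sense of Lott--Villani \cite{LV} and Sturm \cite{Sturm}, places no further restriction on a constant fiber.

\begin{corollary}[Flat tori]\label{cor:flat}
For every separable Banach space \(E\neq\{0\}\) there is a compact abelian group \(\T_E\), with an invariant geodesic distance and its Haar measure, that satisfies \({\sf CD}(0,\infty)\) and has the following property for all \(p\in(1,\infty)\). If \(E\) has the RNP, then \(W^{1,p}(\T_E)\) is separable and almost every cotangent fiber is isometric to \(E\). If \(E\) fails the RNP, then \(W^{1,p}(\T_E)\) is not separable.
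\end{corollary}
\begin{proof}
Apply the construction of \S\ref{s:real} to the constant bundle \(E\) over \([0,1]\), with constant sections \(e_j\). Then \(N\) does not depend on \(x\). Since \(\X_0\) is dense, the distance \eqref{eq:distance} is translation invariant. The case where \(E\) has the RNP is Theorem \ref{thm:torus}. Conversely, if \(W^{1,p}(\T_E)\) is separable, then almost every fiber has the RNP by Theorem \ref{thm:sep} and contains \(E\) by Theorem \ref{thm:torus} and B2). So \(E\) has the RNP.

Restricting \eqref{eq:distance} to functions of the first \(k\) coordinates gives the flat distance \(\sfd_k\) on a finite-dimensional torus, induced by the norm dual to \(N|_{\V_k}\). By Dini's theorem, \(\sfd_k\) converges uniformly to \(\sfd\). The projections preserve Haar measure, so these tori converge to \(\T_E\) in the measured Gromov--Hausdorff sense. Flat tori with smooth, strongly convex norms satisfy \({\sf CD}(0,\infty)\) by \cite{Ohta}, and every norm on \(\R^k\) is a limit of such norms. Both this condition and the geodesic property are stable under limits of compact spaces \cite{LV,Sturm}.
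\end{proof}

\begin{example}\rm
Theorem \ref{thm:main} and Corollary \ref{cor:flat} have the following consequences.
\begin{itemize}
\item[\(\rm i)\)] If \(W^{1,p}(\X)\) is separable, then almost no cotangent fiber contains an isomorphic copy of \(c_0\) or \(L^1(0,1)\). In particular, a universal separable Banach space, which serves as ambient space in \cite{DLP}, is never the fiber on a set of positive measure.
\item[\(\rm ii)\)] There are separable spaces with the RNP that embed into no separable dual \cite{BD,MO}. If \(E\) is one of them, then no separable dual contains the cotangent fiber of \(\T_E\). On the other hand, \(W^{1,p}(\T_E)\) is itself a separable dual, by the proof of Theorem \ref{thm:sep}.
\item[\(\rm iii)\)] The \(\ell_q\)-norms on finitely supported sequences, with \(q\in[1,2]\), generate a normed module over \([1,2]\) with Lebesgue measure. Its fiber over almost every \(q\) is \(\ell_q\). We thus obtain a distance on \(\T^\N\) whose cotangent spaces are pairwise non-isomorphic on a set of full measure. In this example, the isomorphism class of \({\rm T}^*_x\X\) determines the point \(x\).
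\end{itemize}
\end{example}

\end{document}
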